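\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Rate Formula for Source Coding with Marginal Distribution Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Chen and Asoodeh determined the smallest rate at which an i.i.d.\ source can be encoded without error when every encoding symbol must have a prescribed distribution. It is the larger of a ratio of Shannon entropies and a ratio of Hartley entropies. We give a short proof of this theorem in full generality, using one explicit code: the encoder picks a composition by randomized rounding, and sends a random cyclic shift of a word with that composition. The analysis needs only a factorial estimate and the weak law of large numbers. By a separate argument, we also recover their bound for arbitrary sources with large support, under a weaker moment assumption.
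\end{abstract}

\section{Introduction}

Suppose that a randomized encoder must turn $X\sim P$ into symbols $Y_1,\ldots,Y_m$ that determine $X$ with probability one, and that every $Y_i$ must have a given discrete distribution $Q$. The symbols may depend on one another in any way. This is the problem of source coding with marginal distribution constraint (SC-MDC), studied by Li, Chen and Asoodeh \cite{lca}. The shortest possible length is
\[
m^*(P\Vert Q):=\min\big\{m\ge0:\ \exists\,X\sim P,\ Y_1,\ldots,Y_m\sim Q\ \text{with}\ H(X|Y_1,\ldots,Y_m)=0\big\},
\]
where $\min\emptyset=\infty$. Their main theorem \cite[Theorem 4]{lca} states that, for $P$ with finite support and every discrete $Q$,
\begin{equation}
\lim_{n\to\infty}\frac1n m^*(P^{\otimes n}\Vert Q)=\max\Big\{\frac{H(P)}{H(Q)},\frac{H_0(P)}{H_0(Q)}\Big\},\label{eq:rate}
\end{equation}
where $H$ is the Shannon entropy and $H_0$ is the Hartley entropy. The rate-perception function and the axiomatic characterization of entropy in \cite{lca} are both derived from this formula.

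The converse in \eqref{eq:rate} is immediate. The difficulty lies in achieving the rate with exact marginals and exact decoding at the same time. Our proof rests on the fact that, after a uniformly random cyclic shift, every symbol of a word follows the empirical distribution of that word. If the decoder ignores cyclic shifts, which costs at most $\log m$ bits, then all that remains of the marginal constraint is that the \emph{expected} empirical distribution be $Q$. Unbiased rounding ensures this. The results are as follows.
\begin{itemize}
\item An explicit code (Lemma \ref{lem:code}) can send message number $j$ with any marginal $R_j$ on a $k$-letter alphabet, provided that $\log j\le mH(R_j)-O(k\log m)$. Its decoder does not depend on the $R_j$'s.
\item A single application of this code proves \eqref{eq:rate} (Theorem \ref{thm:rate}), including the cases where $Q$ has infinite support or infinite entropy. Sections \ref{sec:code} and \ref{sec:rate} contain the entire proof.
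\item As a complement that is not needed for \eqref{eq:rate}, we show (Theorem \ref{thm:large}) that
\begin{equation}
m^*(P\Vert Q)\le\frac{H_0(P)}{H(Q)}+O\big((H_0(P))^{2/3}\big)\label{eq:large}
\end{equation}
whenever the self-information of $Q$ has a finite second moment. This is \cite[Theorem 3]{lca}, where a finite third moment is assumed. For $Q$ with finite support, we reduce the remainder to $O(\log(1+H_0(P)))$.
\end{itemize}

\subsection*{Notation}

We use base $2$ for $\log$ and for all entropies, and $\ln$ for the natural logarithm. Let $[k]:=\{1,\ldots,k\}$ and $Y^m:=(Y_1,\ldots,Y_m)$, and let $\mathrm{Unif}[k]$ be the uniform distribution on $[k]$. The distribution of $J$ is $P_J$, and $H_0(P):=\log|\mathrm{supp}(P)|$. We set $0^0=1$.

\section{Related Works}

The proof of \eqref{eq:rate} in \cite{lca} goes through majorization. It first constructs a coupling of copies of $Q$ with large min-entropy, using a cyclically assigned quantile coupling and the Berry--Esseen theorem. It then converts this coupling into a code by means of the majorized alias lemma \cite{li2021} and two lemmas on Bernoulli couplings. Finally, it joins separate codes for typical and atypical source sequences with an encoded flag. We use none of these steps. We do keep from \cite{lca} the converse, the truncation of infinite alphabets, and the idea of reserving a small uniform component of $Q$ for the atypical sequences. The min-entropy bounds \cite[Theorems 1, 2]{lca}, which are useful for small sources, are neither used nor reproved here.

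The same pair of entropies appears in earlier work of Wilming \cite[Lemma 1]{wilming} on catalysis. In the classical case, he shows that if $P,Q$ are finite with $H(P)<H(Q)$ and $H_0(P)\le H_0(Q)$, then for some $n$, $P^{\otimes n}$ majorizes a coupling of $n$ copies of $Q$. He equalizes the marginals by a random permutation, and makes them exact by a convexity argument. Convexity plays a similar role in \cite[Theorem 5]{unpaired}. Our shift and rounding serve these same two purposes. Majorization does not supply a decoder, however, so deducing \eqref{eq:rate} from Wilming's result would still require a conversion such as the one in \cite{lca}.

The individual components of our code are classical. Carrying a message in the arrangement of a fixed multiset of letters is the principle of permutation modulation \cite{slepian} and of constant composition distribution matching \cite{ccdm}. The steganographic scheme of Ryabko and Ryabko \cite{ryabko} uses the random multiset of an i.i.d.\ sample. This gives exactly the desired output distribution, but the number of bits carried is random and can be zero. We instead draw the multiset by Madow's systematic sampling \cite{madow}, so that its composition has the right mean and is always close to that mean. Codes that remain decodable after an unknown cyclic shift were studied by Gilbert \cite{gilbert}.

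\section{A One-Shot Bound}\label{sec:code}

We first note that merging letters of $Q$ cannot shorten the code. If $Y\sim Q$ and $\phi(Y)\sim R$ for a function $\phi$, then
\begin{equation}
m^*(P\Vert Q)\le m^*(P\Vert R).\label{eq:merge}
\end{equation}
Indeed, given a code for $R$, replace each symbol $v$ by a sample of $Y$ conditioned on $\phi(Y)=v$. The decoder undoes this by applying $\phi$.

The following lemma is the only coding result needed for \eqref{eq:rate}.

\begin{lem}\label{lem:code}
Let $J$ be a random variable in $[M]$, and let $R_1,\ldots,R_M$ be distributions on $[k]$ with $\sum_jP_J(j)R_j=Q$. Let $m\ge1$ be an integer and $\Delta:=\log m+k\log(em^2)$. If
\begin{equation}
\log j\le mH(R_j)-\Delta\quad\text{for every }j\in[M],\label{eq:room}
\end{equation}
then $m^*(P_J\Vert Q)\le m$.
\end{lem}

\begin{IEEEproof}
The \emph{composition} of a word in $[k]^m$ is its vector of letter counts, and its \emph{necklace} is the set of its cyclic shifts. The words of each composition are partitioned into necklaces of size at most $m$. Number these necklaces $1,2,\ldots$, starting afresh for each composition. The decoder outputs the number of the necklace that contains $Y^m$.

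To encode $J=j$, let $r_y:=mR_j(y)$ and $\sigma_y:=r_1+\cdots+r_y$, with $\sigma_0=0$. Draw $U$ uniformly from $[0,1)$, and put
\[
N_y:=\lfloor\sigma_y+U\rfloor-\lfloor\sigma_{y-1}+U\rfloor,\qquad y\in[k].
\]
These are nonnegative integers with sum $m$, and $N_y<r_y+1$. Also $\mathbb{E}[N_y]=r_y$, since $\mathbb{E}\lfloor\sigma+U\rfloor=\sigma$ for every real $\sigma$. Take a word from the $j$-th necklace of composition $(N_1,\ldots,N_k)$, and let $Y^m$ be a uniformly random cyclic shift of it. Then the decoder outputs $j$, and
\[
\mathbb{P}(Y_i=y\,|\,J=j)=\mathbb{E}[N_y]/m=R_j(y).
\]
Averaging over $j$ gives $Y_i\sim Q$ for every $i$.

It remains to check that the $j$-th necklace exists. We have
\[
N_y!\le em^2(r_y/e)^{r_y}.
\]
For $N_y\le2$, this holds because $N_y!\le m$ and $e(r/e)^r\ge1$ for all $r\ge0$. For $N_y\ge3$, the two largest factors of $N_y!$ are at most $m$, and $N_y-1<r_y$ gives $\ln((N_y-2)!)\le\int_1^{r_y}\ln t\,\mathrm{d}t=\ln(e(r_y/e)^{r_y})$. Since $m!\ge(m/e)^m$, the number of necklaces of the chosen composition is at least
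\[
\frac{m!}{m\prod_yN_y!}\ge\frac{(m/e)^m}{m(em^2)^k\prod_y(r_y/e)^{r_y}}=2^{mH(R_j)-\Delta},
\]
which is at least $j$ by \eqref{eq:room}.
\end{IEEEproof}

\section{The Asymptotic Rate}\label{sec:rate}

We now prove the rate formula by ranking the source sequences. The unlikely ones are sent with uniform marginal, and the others with a marginal close to $Q$, chosen so that the average is exactly $Q$. These two cases account for the two terms in the maximum.

\begin{thm}[{\cite[Theorem 4]{lca}}]\label{thm:rate}
Let $P$ have finite support, and let $Q$ be any discrete distribution. Then
\[
\lim_{n\to\infty}\frac1n m^*(P^{\otimes n}\Vert Q)=\max\Big\{\frac{H(P)}{H(Q)},\frac{H_0(P)}{H_0(Q)}\Big\},
\]
with the conventions $0/0=0$, $a/\infty=0$ for $a\ge0$, and $a/0=\infty$ for $a>0$.
\end{thm}

\begin{IEEEproof}
If $P$ is a point mass, both sides are $0$. If $Q$ is a point mass and $P$ is not, both sides are $\infty$. Assume that neither is. Whenever $X^n\sim P^{\otimes n}$ is a function of $Y_1,\ldots,Y_m\sim Q$, we have $nH(P)\le mH(Q)$ and $|\mathrm{supp}(P)|^n\le|\mathrm{supp}(Q)|^m$. This proves the converse.

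For achievability, fix any $\rho$ larger than the maximum, so that
\begin{equation}
\rho H(Q)>H(P),\qquad\rho H_0(Q)>H_0(P).\label{eq:strict}
\end{equation}
We show that $m=\lceil\rho n\rceil$ symbols suffice for all large $n$. We may assume that $\mathrm{supp}(Q)=[k]$. Indeed, if $Y\sim Q$ has support $\{1,2,\ldots\}$, then $\min\{Y,k\}$ has Hartley entropy $\log k$ and Shannon entropy at least $-\sum_{y<k}Q(y)\log Q(y)$. Its distribution therefore satisfies \eqref{eq:strict} for large $k$, and can replace $Q$ by \eqref{eq:merge}.

Fix $\tau$ with $H(P)<\tau<\rho H(Q)$. List the $M=2^{nH_0(P)}$ possible source sequences from most to least probable, and let $J$ be the position of $X^n$ in the list. Since $J\le1/P^{\otimes n}(X^n)$, the weak law of large numbers gives
\[
\epsilon_n:=\mathbb{P}(\log J>n\tau)\le\mathbb{P}\big(-\log P^{\otimes n}(X^n)>n\tau\big)\to0.
\]
Hence $Q_n:=(Q-\epsilon_n\mathrm{Unif}[k])/(1-\epsilon_n)$ is a distribution for large $n$, and $Q_n\to Q$. Let
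\[
R_j:=\begin{cases}Q_n&\text{if }\log j\le n\tau,\\ \mathrm{Unif}[k]&\text{otherwise},\end{cases}
\]
so that $\sum_jP_J(j)R_j=Q$. As $\Delta=O(\log n)$, we have
\[
\frac{mH(Q_n)-\Delta}{n}\to\rho H(Q)>\tau,\qquad\frac{m\log k-\Delta}{n}\to\rho H_0(Q)>H_0(P).
\]
For large $n$, the first limit gives \eqref{eq:room} for all $j$ with $\log j\le n\tau$. The second gives it for all remaining $j$, since $\log j\le nH_0(P)$. Lemma \ref{lem:code} now yields $m^*(P^{\otimes n}\Vert Q)=m^*(P_J\Vert Q)\le m$.
\end{IEEEproof}

\begin{remark}
Let $H(Q)>0$, and consider any source for which $H(X^n)/n$ and $H_0(X^n)/n$ have finite limits $\bar H$ and $\bar H_0$, and $-n^{-1}\log P_{X^n}(X^n)\to\bar H$ in probability. The converse and achievability arguments above apply with $\bar H,\bar H_0$ in place of $H(P),H_0(P)$. This gives \cite[Theorem 5]{lca} as well.
\end{remark}

\section{Arbitrary Sources with Large Support}\label{sec:large}

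The proof of Theorem \ref{thm:rate} bypasses the bound \eqref{eq:large}. That bound is of independent interest, so we give a short proof of a stronger form. Write $\iota(y):=-\log Q(y)$.

\begin{thm}\label{thm:large}
Let $Y\sim Q$, where $H(Q)>0$ and $V:=\mathbb{E}[\iota(Y)^2]<\infty$. There is a constant $c_Q$ such that every discrete distribution $P$ satisfies
\[
m^*(P\Vert Q)\le\frac{H_0(P)}{H(Q)}+c_Q\,g(H_0(P)),
\]
where $g(t):=\log(1+t)$ if $Q$ has finite support, and $g(t):=t^{2/3}$ otherwise.
\end{thm}

Lemma \ref{lem:code} handles finite supports. For infinite supports, we use a second code whose overhead is only logarithmic in the alphabet size. It extends the common random shift used for uniform $Q$ in \cite[Proposition 2]{lca}, and selects codewords by the usual greedy method. For $s>0$, let $H_{1+s}(R):=-s^{-1}\log\sum_yR(y)^{1+s}$ be the R\'enyi entropy.

\begin{lem}\label{lem:circle}
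Let $R$ have support $[k]$, let $m\ge1$ be an integer, and let $s>0$. If
\[
H_0(P)\le(m-1)H_{1+s}(R)-(2+1/s)\log(mk),
\]
then $m^*(P\Vert R)\le m$.
\end{lem}

\begin{IEEEproof}
It suffices to find $M:=|\mathrm{supp}(P)|$ couplings of $m$ copies of $R$ with disjoint supports, one for each source value. We choose them one at a time, each supported on at most $mk$ words. Let $B$ be the union of the supports chosen so far, so $|B|<Mmk$.

Partition the circle $\mathbb{R}/\mathbb{Z}$ into arcs $[a_y,a_y+R(y))$, $y\in[k]$, and let $f(t)$ be the index of the arc containing $t$. For points $z_1,\ldots,z_m$ on the circle, define
\[
w(u):=\big(f(u+z_1),\ldots,f(u+z_m)\big).
\]
If $U$ is uniform on the circle, then each coordinate of $w(U)$ has distribution $R$. Moving $u$ backward until some $u+z_i$ first equals some $a_y$ does not change $w(u)$. Hence every value of $w$ is one of the $mk$ words $w(a_y-z_i)$, and we need only choose the $z_i$'s so that these words avoid $B$.

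Choose the $z_i$'s independently and uniformly, and fix $i$ and $y$. The coordinates of $w(a_y-z_i)$ other than the $i$-th are i.i.d.\ with distribution $R$. Let $B_i$ consist of the words of $B$ with the $i$-th coordinate deleted. By H\"older's inequality and the hypothesis,
\[
\mathbb{P}\big(w(a_y-z_i)\in B\big)\le R^{\otimes(m-1)}(B_i)\le\big(|B|\,2^{-(m-1)H_{1+s}(R)}\big)^{s/(1+s)}<\frac1{mk}.
\]
A union bound over $i$ and $y$ shows that a suitable choice exists.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:large}]
We first show that there is a constant $C$, depending only on $Q$, such that for every $m\ge1$,
\begin{equation}
H_0(P)\le mH(Q)-Cg(m)\quad\Longrightarrow\quad m^*(P\Vert Q)\le m.\label{eq:suff}
\end{equation}
If $Q$ has finite support, this follows from Lemma \ref{lem:code} with $R_j=Q$ for all $j$.

Otherwise, let $K:=m^{1/3}$ and $s:=1/K$. Merge all letters with $\iota(y)>K$ into one, obtaining a distribution $R$ on $k\le2^K+1$ letters. Let $Z$ be the self-information, under $R$, of the image of $Y$. Then $0\le Z\le\iota(Y)$, and $Z=\iota(Y)$ when $\iota(Y)\le K$. Thus $\mathbb{E}[Z^2]\le V$ and
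\[
\mathbb{E}[Z]\ge H(Q)-\mathbb{E}\big[\iota(Y)\mathbf{1}\{\iota(Y)>K\}\big]\ge H(Q)-V/K.
\]
Using $\ln x\le x-1$, and $2^{-t}\le1-(t-t^2)\ln2$ for $t\ge0$, we obtain
\[
H_{1+s}(R)=-s^{-1}\log\mathbb{E}[2^{-sZ}]\ge\mathbb{E}[Z]-s\,\mathbb{E}[Z^2]\ge H(Q)-2V/K.
\]
Both $m/K$ and $(2+K)\log(mk)$ are $O(m^{2/3})$, so \eqref{eq:suff} follows from Lemma \ref{lem:circle} and \eqref{eq:merge}.

Now let $h:=H_0(P)$. The cases $h=0$ and $h=\infty$ are trivial, and otherwise $1\le h<\infty$. Either choice of $g$ is increasing, and satisfies $1\le g(a)\le a$ and $g(ab)\le2g(a)g(b)$ for $a,b\ge1$. Since $g(a)=o(a)$, we can fix $c>0$ such that $A:=1/H(Q)+c+1$ satisfies $2Cg(A)\le cH(Q)$. Take $m:=\lceil h/H(Q)+cg(h)\rceil\le Ah$. Then
\[
Cg(m)\le2Cg(A)g(h)\le cH(Q)g(h)\le mH(Q)-h,
\]
and \eqref{eq:suff} proves the theorem with $c_Q=c+1$.
\end{IEEEproof}

\end{document}
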